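# The eigenvector condition number of a random Krylov compression of a normal matrix

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $H_k$ be the Hessenberg matrix produced by $k$ steps of the Arnoldi process from an $n\times n$ matrix $A$ and a complex Gaussian starting vector. A problem from a recent Simons workshop asks whether the eigenvector condition number of $H_k$ is, with high probability, polynomial in $n$. It was left open for normal $A$, and even for the circulant shift. We show that the answer is yes for every unitary matrix, and no for normal matrices in general, where the condition number can be exponential in $n$. For $19\le k\le n^{1-\gamma}$, with $\gamma>0$ fixed, the worst case over normal matrices is $n^{\Theta(k)}$. Our upper bounds require no separation between the eigenvalues of $A$.

## 0. Introduction

**0.1.** Let $A$ be a complex $n\times n$ matrix, $n\ge2$, and let $b\in\mathbb C^n$. Let $Q$ be a matrix whose columns form an orthonormal basis of the Krylov space
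$$\mathcal K_k=\operatorname{span}(b,Ab,\dots,A^{k-1}b),$$
and put $H_k=Q^*AQ$. In the Arnoldi basis the $H_k$ are the leading principal submatrices of a single Hessenberg matrix. Their eigenvalues are the Ritz values. The sensitivity of these eigenvalues to errors in $H_k$ is measured by
$$\kappa_V(H_k)=\inf\{\|V\|\,\|V^{-1}\| : V^{-1}H_kV\text{ is diagonal}\},$$
which is $\infty$ if $H_k$ is not diagonalizable.

No bound can hold for all $b$. If $A$ is the circulant shift and $b$ is a coordinate vector, then $H_k$ is a Jordan block for $1<k<n$. Problem 3.5 of [A] asks whether a random $b$ makes $\kappa_V(H_k)$ polynomial in $n$ with high probability. As reported there, the note [O] gives a negative answer for general diagonalizable matrices. The list [A] records the problem as open for normal $A$, for $A$ with $\kappa_V(A)$ polynomial in $n$, and for the circulant shift. We settle these three cases.

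Throughout, $b$ is a standard complex Gaussian vector. It makes no difference to take $b$ uniform on the unit sphere of $\mathbb C^n$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

**0.2.** For the circulant shift the answer is positive, as a special case of the following theorem.

**Theorem 0.1.** *Let $A$ be unitary, let $k\ge1$ and let $0<\delta<1$. Then with probability at least $1-\delta$,*
$$\kappa_V(H_k)\le C\,\delta^{-1}\,nk^2\log(n/\delta). \tag{0.1}$$

Replacing $\delta$ by $\delta/n$ gives a polynomial bound for all steps at once. In the other two cases the answer is negative.

**Theorem 0.2.** *Let $k\ge19$ and $n\ge Ck$. There is a diagonal $n\times n$ matrix $A$ such that, with probability at least $1-C/n$,*
$$\kappa_V(H_k)\ge (n/k)^{ck}. \tag{0.2}$$
*In particular, for every large $n$ there are a normal matrix and a step $k$ for which $\kappa_V(H_k)\ge e^{cn}$ with this probability.*

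The third theorem shows that little worse can happen.

**Theorem 0.3.** *Let $A$ be normal, let $k\ge 1$ and let $0<\delta<1$. Then with probability at least $1-\delta$,*
$$\kappa_V(H_k)\le 2\,\delta^{-1}\bigl(C\,nk^2\log(n/\delta)\bigr)^{k-1}. \tag{0.3}$$

Let $W(n,k)$ be the supremum, over normal $n\times n$ matrices, of the median of $\kappa_V(H_k)$. For $19\le k\le n/C$ the last two theorems give
$$ck\log(n/k)\le \log W(n,k)\le Ck\log n. \tag{0.4}$$
The two sides have the same order when $k\le n^{1-\gamma}$. When $k$ is proportional to $n$ they differ by a factor $\log n$, which we have not removed. Theorem 0.2 also holds for real Gaussian vectors (Remark 5.4). We prove the two upper bounds only for complex ones.

**0.3.** For normal $A$ the Ritz values are algebraic functions of the weights $w_i=|b_i|^2$, where the $b_i$ are the coordinates of $b$ in an orthonormal eigenbasis. These functions are introduced in §1. When a single weight varies, the Ritz values are the roots of a pencil of polynomials, so they move on a real algebraic curve of degree at most $2k$. In §2 we use this to bound their average speed, in a form that does not depend on scale.

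For unitary $A$ the condition number of a Ritz value is exactly the sum of its $n$ logarithmic speeds. This identity, (3.1), proves Theorem 0.1. For general normal $A$ we apply the estimate of §2 to $k-1$ weights in succession. This is done in §4.

The example of §5 is built in two steps. We first give a measure on concentric regular octagons whose Hessenberg matrix stays exponentially ill conditioned when the weights are multiplied by factors close to 1 on average. Its weights are very unequal, so no Gaussian vector produces them directly. We then replace each node by a pair of nearby eigenvalues. The distance within a pair plays the role of a weight, and it can be chosen freely.

**0.4.** Polynomial bounds on $\kappa_V$ are known when the matrix itself receives a Gaussian perturbation [BKMS]. Compressions to uniformly random subspaces are studied in [Sh]. A Krylov space is much less random than either model, since it depends on one vector. When both $A$ and $b$ may be chosen, the Ritz values can be arbitrary [DM].

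Several of our tools are classical. Formula (1.3) is Heine's formula, and the symmetry used in §3 is Szegő's reversal of polynomials [Sz]; see [GP] for its operator form. Bounding a length by counting intersections is Crofton's method, familiar in matrix analysis from Spijker's lemma [WT]. The radial weights in §5.2 are of Stieltjes–Wigert type, and the exponential rescaling used there is the device of Combes and Thomas [CT].

## 1. The weights $w_i$ and the Ritz polynomial $\pi_k$

**1.1.** From now on $A$ is normal. The law of $b$ is unitarily invariant, so we may take $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. The weights $w_i=|b_i|^2$ are independent exponential variables of mean 1. Let $m$ be the number of distinct $\lambda_i$. If $k\ge m$ then $\mathcal K_k$ is invariant, $H_k$ is normal and $\kappa_V(H_k)=1$. We therefore assume $k<m$.

Let $\mathcal P_j$ be the space of polynomials of degree less than $j$, and put
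$$\langle p,q\rangle=\sum_{i=1}^n w_i\,p(\lambda_i)\overline{q(\lambda_i)}. \tag{1.1}$$
The map $p\mapsto p(A)b$ is an isometry of $\mathcal P_k$ onto $\mathcal K_k$. For $j<m$ let $\pi_j$ be the monic polynomial of degree $j$ orthogonal to $\mathcal P_j$. It has the least norm among monic polynomials of that degree.

Under the isometry, $H_k$ becomes multiplication by $z$ modulo $\pi_k$. Hence $\pi_k$ is the characteristic polynomial of $H_k$, and $H_k$ is diagonalizable exactly when the roots of $\pi_k$ are simple.

For $S\subset\{1,\dots,n\}$ put
$$w_S=\prod_{i\in S}w_i,\qquad \chi_S(z)=\prod_{i\in S}(z-\lambda_i),\qquad \Delta_S=\prod_{i,j\in S,\ i<j}(\lambda_j-\lambda_i),$$
and define
$$D_j(z)=\sum_{|S|=j}w_S|\Delta_S|^2\chi_S(z),\qquad Z_j=\sum_{|S|=j}w_S|\Delta_S|^2. \tag{1.2}$$
Let $\nu_i$ be the row $(1,\lambda_i,\dots,\lambda_i^{j-1})$. By the Cauchy–Binet formula, $D_j$ is the determinant of $\sum_i w_i(z-\lambda_i)\nu_i^*\nu_i$, and $Z_j$ is the determinant of the Gram matrix $\sum_i w_i\nu_i^*\nu_i$. Consequently
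$$\pi_j=D_j/Z_j,\qquad \|\pi_j\|^2=Z_{j+1}/Z_j. \tag{1.3}$$
These formulas apply to any finite family of nodes with positive weights. Equal nodes may be merged by adding their weights.

**1.2.** Suppose that the roots of $\pi_k$ are simple. For a root $\theta$ let $P_\theta$ be the spectral projector of $H_k$, and put $s(H_k)=\sum_\theta\|P_\theta\|$. One has
$$s(H_k)/k\le\kappa_V(H_k)\le s(H_k). \tag{1.4}$$
Indeed $P_\theta$ is the product of a column of $V$ with the matching row of $V^{-1}$, which gives the first inequality. For the second, scale $V$ so that this column and this row both have norm $\|P_\theta\|^{1/2}$. Then $V$ and $V^{-1}$ both have Frobenius norm $s(H_k)^{1/2}$.

The polynomial $X_\theta=\pi_k/(z-\theta)$ is a right eigenvector. A left eigenvector is a nonzero $Y_\theta\in\mathcal P_k$ such that
$$\langle (z-\theta)p,\,Y_\theta\rangle=0\quad\text{for all }p\in\mathcal P_k. \tag{1.5}$$
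Since $\theta$ is simple, $\langle X_\theta,Y_\theta\rangle\ne0$ and
$$\|P_\theta\|=\frac{\|X_\theta\|\,\|Y_\theta\|}{|\langle X_\theta,Y_\theta\rangle|}. \tag{1.6}$$

**Proposition 1.1.** *Regard the simple root $\theta$ locally as a smooth function of the weights. Then*
$$\frac{\partial\theta}{\partial w_i}=(\lambda_i-\theta)\,\frac{X_\theta(\lambda_i)\overline{Y_\theta(\lambda_i)}}{\langle X_\theta,Y_\theta\rangle}. \tag{1.7}$$

**Proof.** Keep $Y=Y_\theta$ fixed while the weights vary. For all nearby weights,
$$\sum_l w_l(\lambda_l-\theta)X_\theta(\lambda_l)\overline{Y(\lambda_l)}=\langle\pi_k,Y\rangle=0.$$
Differentiate with respect to $w_i$. The term containing the derivative of $X_\theta$ vanishes by (1.5). The other two terms give (1.7). QED

**1.3.** We shall also use the derivatives of $D_k$ with respect to the weights. Call a set $T$ of indices *admissible* if the $\lambda_i$, $i\in T$, are distinct. For admissible $T$ with $|T|\le k$ put
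$$E_T(z)=\sum_{S\supset T,\ |S|=k}w_{S\setminus T}\,|\Delta_S|^2\,\chi_{S\setminus T}(z). \tag{1.8}$$
This polynomial has degree $k-|T|$ and does not involve the weights indexed by $T$. Note that $E_\emptyset=D_k$. If $|T|<k$, $j\notin T$ and $T'=T\cup\{j\}$ is admissible, then
$$E_T=F+w_jG,\qquad G=(z-\lambda_j)E_{T'}, \tag{1.9}$$
where $F$ and $G$ do not involve $w_j$.

**Proposition 1.2.** *Almost surely every $E_T$ has simple roots, and in every decomposition (1.9) the polynomials $F$ and $G$ are coprime.*

**Proof.** The discriminant of $E_T$ and the resultant of $E_T$ and $G$ are polynomials in the weights. It suffices to find, for each, one choice of nonnegative weights at which the degrees are preserved and the value is nonzero.

For the discriminant, take an admissible $S\supset T$ with $k$ elements and let $w$ be its indicator function. Then $E_T=|\Delta_S|^2\chi_{S\setminus T}$, which has simple roots.

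For the resultant, take an admissible $S\supset T'$ with $k+1$ elements. This is possible because $k<m$. With $w$ the indicator function of $S$,
$$E_T=\sum_{l\in S\setminus T}|\Delta_{S\setminus\{l\}}|^2\,\chi_{S\setminus(T\cup\{l\})}.$$
Here $F$ is the term $l=j$ and $G$ is the sum of the others. Each root of $F$ is some $\lambda_l$ with $l\in S\setminus T'$. At such a point exactly one term of the sum is nonzero. Hence $E_T$, $F$ and $G$ have no common root. QED

## 2. The motion of the roots of a pencil $F+wG$

**2.1.** Let $F,G$ be coprime polynomials of degree at most $k$, with $G$ nonconstant, and let $a\in\mathbb C$. For all but finitely many $w>0$ the roots $\theta$ of $F+wG$ are simple and different from $a$. Their derivatives with respect to $w$ are
$$\dot\theta=-\frac{G(\theta)}{(F+wG)'(\theta)}. \tag{2.1}$$
We wish to estimate
$$L(F,G,a;w)=w\sum_\theta\frac{|\dot\theta|}{|\theta-a|}. \tag{2.2}$$

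To obtain a bound independent of the coefficients we discard a few values of $w$. Write $F=\sum f_j(z-a)^j$ and $G=\sum g_j(z-a)^j$, and put $M_j=|f_j|+|g_j|$. Given $0<\eta\le1/2$, let $\tau=\eta/(17k)$ and
$$\Omega_\eta(F,G,a)=\{\,0<w\le1/\tau : |f_j+wg_j|\ge\tau M_j\text{ for }0\le j\le k\,\}. \tag{2.3}$$

**Theorem 2.1.** *Let $w$ be exponential of mean 1, and let $\Omega=\Omega_\eta(F,G,a)$. Then $\mathbb P(w\notin\Omega)\le\eta$, and*
$$\mathbb E\bigl[\mathbf 1_\Omega(w)\,L(F,G,a;w)\bigr]\le Ck^2\log(k/\eta). \tag{2.4}$$

**2.2.** We first show that for $w\in\Omega$ the roots visit only a few scales.

**Lemma 2.2.** *There is a set $J\subset\mathbb R$, of measure at most $2k\log(4/\tau^2)$, which contains $\log|\theta-a|$ for every $w\in\Omega$ and every root $\theta\ne a$ of $F+wG$.*

**Proof.** The convex function $\phi(t)=\max_j(\log M_j+jt)$ has at most $k$ corners. Put $\ell=\log(4/\tau^2)$, and let $J$ consist of the points within distance $\ell$ of a corner.

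Let $t\notin J$. A single index $j_0$ gives the maximum throughout $[t-\ell,t+\ell]$, so that
$$M_je^{jt}\le e^{-\ell|j-j_0|}\,e^{\phi(t)}\quad\text{for all }j.$$
Now let $w\in\Omega$ and $|z-a|=e^t$. In the expansion of $(F+wG)(z)$ in powers of $z-a$, the term $j_0$ has modulus at least $\tau e^{\phi(t)}$. Since $|f_j+wg_j|\le M_j/\tau$, the moduli of the other terms add up to at most
$$\frac{2}{\tau(e^\ell-1)}\,e^{\phi(t)}<\tau e^{\phi(t)}.$$
Thus $z$ is not a root. QED

**Proof of Theorem 2.1.** Suppose $|f|+|g|=1$ and $g\ne0$. The inequality $|f+wg|<\tau$ confines $w$ to the interval of length $2\tau/|g|$ with left endpoint $(|f|-\tau)/|g|$. If $|g|\ge1/4$, this has probability at most $8\tau$. If $|g|<1/4$, it has probability at most $(2\tau/|g|)e^{-1/(2|g|)}\le8\tau$. For $g=0$ the inequality never holds. Since also $\mathbb P(w>1/\tau)\le\tau$, one has
$$\mathbb P(w\notin\Omega)\le(8k+9)\tau\le\eta.$$

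Because $we^{-w}\le1$, the left side of (2.4) is at most
$$\int_\Omega\sum_\theta\Bigl|\frac{d}{dw}\log|\theta-a|\Bigr|\,dw+\int_\Omega\sum_\theta\Bigl|\frac{d}{dw}\arg(\theta-a)\Bigr|\,dw. \tag{2.5}$$
As $F$ and $G$ are coprime, a point of $\mathbb C$ is a root for at most one value of $w$. All roots lie on the curve
$$\mathcal C=\{z:\operatorname{Im}\bigl(F(z)\overline{G(z)}\bigr)=0\}.$$
Its defining polynomial is not zero, since $F/G$ is not constant. On a line through $a$ it restricts to a polynomial of degree at most $2k$. On a circle centered at $a$ it restricts to a trigonometric polynomial of degree at most $k$. So, with finitely many exceptions, each such line or circle meets $\mathcal C$ in at most $2k$ points.

By the change of variables formula and Lemma 2.2, the first integral in (2.5) is at most $2k|J|$. In the same way the second is at most $2k\pi$. This proves (2.4). QED

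## 3. Unitary matrices and the circulant shift

**3.1.** Assume in this section that $|\lambda_i|=1$ for all $i$. The left and right eigenvectors then have the same modulus at every node, which leads to the following identity.

**Proposition 3.1.** *Almost surely, for every Ritz value $\theta$,*
$$\|P_\theta\|=\sum_{i=1}^n\frac{w_i}{|\theta-\lambda_i|}\,\Bigl|\frac{\partial\theta}{\partial w_i}\Bigr|. \tag{3.1}$$

**Proof.** By Proposition 1.2 with $T=\emptyset$, the root $\theta$ is simple and different from every $\lambda_i$. For $p\in\mathcal P_k$ let $p^\#(z)=z^{k-1}\overline{p(1/\bar z)}$, which again lies in $\mathcal P_k$. On the unit circle $\overline{p^\#}=z^{1-k}p$. Therefore
$$\langle(z-\theta)p,\,X_\theta^\#\rangle=\sum_iw_i\,\pi_k(\lambda_i)\,\lambda_i^{1-k}\,p(\lambda_i)=\langle\pi_k,p^\#\rangle=0.$$
By (1.5) we may take $Y_\theta=X_\theta^\#$, and then $|Y_\theta(\lambda_i)|=|X_\theta(\lambda_i)|$ for all $i$. It follows that
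$$\|X_\theta\|\,\|Y_\theta\|=\sum_iw_i\,|X_\theta(\lambda_i)|\,|Y_\theta(\lambda_i)|.$$
Now (3.1) follows from (1.6) and (1.7). QED

**3.2. Proof of Theorem 0.1.** For each $i$ write $D_k=F_i+w_iG_i$ as in (1.9). Summing (3.1) over $\theta$ gives
$$s(H_k)=\sum_{i=1}^nL(F_i,G_i,\lambda_i;w_i). \tag{3.2}$$
Put $\eta=\delta/(2n)$, and let $\mathcal G$ be the event that $w_i\in\Omega_\eta(F_i,G_i,\lambda_i)$ for all $i$. Apply Theorem 2.1 to the $i$-th term, conditionally on the weights other than $w_i$. Its hypotheses hold almost surely by Proposition 1.2. One obtains
$$\mathbb P(\mathcal G)\ge1-\delta/2,\qquad \mathbb E[\mathbf 1_{\mathcal G}\,s(H_k)]\le Cnk^2\log(n/\delta).$$
Markov's inequality and (1.4) give (0.1). QED

**Remark 3.2.** A power of $n$ is necessary in (0.1), even for the circulant shift. Fix $k\ge2$ and $\delta$, and let $n$ be large. For $0\le i,j\le k$ the number $\langle z^i,z^j\rangle/n$ has variance $1/n$, and its mean is 1 or 0 according as $i=j$ or not. So, with probability at least $1-\delta$, the lower coefficients of $\pi_k$ are $O(n^{-1/2})$ and the spectral radius $r$ of $H_k$ is $O(n^{-1/(2k)})$.

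On the other hand $H_k^{k-1}$ sends $1$ to $z^{k-1}$, which has the same norm. Hence $1\le\kappa_V(H_k)\,r^{k-1}$, and $\kappa_V(H_k)$ is at least of order $n^{1/2-1/(2k)}$.

## 4. The upper bound for an arbitrary normal matrix

**4.1.** We drop the assumption $|\lambda_i|=1$ and take $k\ge2$, the case $k=1$ being trivial. In this section $U$ runs over the admissible sets with $k-1$ elements. Let
$$c_U=\sum_{i\notin U}w_i\,|\Delta_{U\cup\{i\}}|^2,$$
which is the leading coefficient of the linear polynomial $E_U$.

**Proposition 4.1.** *For every simple root $\theta$ of $\pi_k$,*
$$\|P_\theta\|\le\sum_Uc_Uw_U\,\Bigl|\frac{\chi_U(\theta)}{D_k'(\theta)}\Bigr|. \tag{4.1}$$

**Proof.** Let $Q_U$ consist of the rows of $Q$ indexed by $U$. Define $v_U\in\mathbb C^k$ by requiring that, for every row vector $r$, the determinant of $Q_U$ with $r$ appended be $rv_U$. Expand $\det\bigl(Q^*(z-A)Q+r^*r'\bigr)$ by the Cauchy–Binet formula and compare the terms containing the rows $r,r'$. This gives
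$$\operatorname{adj}(z-H_k)=\sum_U\chi_U(z)\,v_Uv_U^*.$$
Sets which are not admissible do not contribute, since rows of $Q$ belonging to equal eigenvalues are proportional.

For $|S|=k$ one has $|\det Q_S|^2=w_S|\Delta_S|^2/Z_k$. Therefore
$$\|v_U\|^2=\|Qv_U\|^2=\sum_{i\notin U}|\det Q_{U\cup\{i\}}|^2=c_Uw_U/Z_k.$$
Since $P_\theta=\operatorname{adj}(\theta-H_k)/\pi_k'(\theta)$ and $D_k=Z_k\pi_k$, we obtain (4.1). QED

**4.2.** Fix $U$. For $T\subset U$ put
$$y_T(U)=c_U\,w_{U\setminus T}\sum_{E_T(\theta)=0}\Bigl|\frac{\chi_{U\setminus T}(\theta)}{E_T'(\theta)}\Bigr|. \tag{4.2}$$
This does not involve the weights indexed by $T$. By the definition of $c_U$ and by Proposition 4.1,
$$y_U(U)=1,\qquad s(H_k)\le\sum_Uy_\emptyset(U). \tag{4.3}$$

Let $j\in U\setminus T$, put $T'=T\cup\{j\}$, and let $F,G$ be as in (1.9). Let $\mathcal G(T,j)$ be the event that $w_j\in\Omega_\eta(F,G,a)$ for every root $a$ of $E_{T'}$. This event does not involve the weights indexed by $T$ either. By Theorem 2.1 it has probability at least $1-k\eta$. Let $\Gamma$ denote the right side of (2.4), and let $\mathbb E_j$ denote integration over $w_j$ alone.

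**Proposition 4.2.** *Almost surely,*
$$\mathbb E_j\bigl[\mathbf 1_{\mathcal G(T,j)}\,y_T(U)\bigr]\le\Gamma\,y_{T'}(U). \tag{4.4}$$

**Proof.** The roots $a$ of $E_{T'}$ are simple, and $\chi_{U\setminus T'}$ has smaller degree than $E_{T'}$. Hence there is a partial fraction expansion
$$\frac{\chi_{U\setminus T}}{G}=\frac{\chi_{U\setminus T'}}{E_{T'}}=\sum_a\frac{r_a}{z-a},\qquad y_{T'}(U)=c_Uw_{U\setminus T'}\sum_a|r_a|.$$
Neither the $a$ nor the $r_a$ depend on $w_j$.

Let $\theta$ be a root of $E_T=F+w_jG$. Then $G(\theta)\ne0$ by Proposition 1.2, and (2.1) gives
$$\frac{\chi_{U\setminus T}(\theta)}{E_T'(\theta)}=-\dot\theta\sum_a\frac{r_a}{\theta-a}.$$
Taking moduli and summing over $\theta$,
$$y_T(U)\le c_Uw_{U\setminus T'}\sum_a|r_a|\,L(F,G,a;w_j).$$
Apply (2.4) to each term. QED

**4.3. Proof of Theorem 0.3.** List the elements of each $U$ in increasing order $j_1,\dots,j_{k-1}$, and put $T_l=\{j_1,\dots,j_l\}$. Let $\mathcal G$ be the intersection of the events $\mathcal G(T_{l-1},j_l)$ over all $U$ and $l$. With $\eta=\delta/(2n^{k+1})$ one has
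$$\mathbb P(\mathcal G)\ge1-\delta/2,\qquad \Gamma\le Ck^3\log(n/\delta).$$

For a given $U$, keep only its own $k-1$ events and integrate over $w_{j_1},w_{j_2},\dots$ in this order. At each step the later events do not involve the weight being integrated, so Proposition 4.2 applies. Thus $\mathbb E[\mathbf 1_{\mathcal G}\,y_\emptyset(U)]\le\Gamma^{k-1}$. By (4.3),
$$\mathbb E[\mathbf 1_{\mathcal G}\,s(H_k)]\le\binom n{k-1}\Gamma^{k-1}\le\bigl(Cnk^2\log(n/\delta)\bigr)^{k-1}.$$
Markov's inequality and (1.4) give (0.3). QED

## 5. Concentric octagons and the exponential lower bound

**5.1.** We shall detect ill conditioning through small values of $\pi_k$.

**Lemma 5.1.** *Let $0\ne p\in\mathcal P_k$, and let $z_0$ be at distance at least $r>0$ from every root of $\pi_k$. Then*
$$\kappa_V(H_k)\ge\frac rk\cdot\frac{\|\pi_{k-1}\|}{\|p\|}\cdot\Bigl|\frac{p(z_0)}{\pi_k(z_0)}\Bigr|. \tag{5.1}$$

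**Proof.** We may assume that the roots are simple, since otherwise the left side is infinite. By Lagrange interpolation, $P_\theta\,p=p(\theta)X_\theta/\pi_k'(\theta)$. As $X_\theta$ is monic of degree $k-1$, one has $\|X_\theta\|\ge\|\pi_{k-1}\|$. Hence
$$s(H_k)\ge\frac{\|\pi_{k-1}\|}{\|p\|}\sum_\theta\Bigl|\frac{p(\theta)}{\pi_k'(\theta)}\Bigr|.$$
The partial fraction expansion of $p/\pi_k$ shows that the last sum is at least $r\,|p(z_0)/\pi_k(z_0)|$. Now use (1.4). QED

**5.2.** Let $h\ge2$ be an integer and let $R\ge2$. Consider the $8h$ nodes
$$\Lambda=\{R^l\omega : 0\le l<h,\ \omega^8=1\}.$$
Give the node $\lambda=R^l\omega$ the weight
$$\widetilde w_\lambda=\tfrac18R^{-l^2}g_\lambda, \tag{5.2}$$
where the $g_\lambda$ are positive numbers. Let $\|\cdot\|_\Lambda$ be the resulting norm on polynomials, and let $\rho_j$ be the monic orthogonal polynomials.

**Theorem 5.2.** *Assume that*
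$$\sum_{\lambda\in\Lambda}|g_\lambda-1|\le16hR^{-4},\qquad \sum_{\lambda\in\Lambda}g_\lambda^{-1}\le16h. \tag{5.3}$$
*Then for $|z|\le1$,*
$$|\rho_h(z)|\le C^h\,R^{3/2-h}\,\frac{\|\rho_{h-1}\|_\Lambda}{\|1\|_\Lambda}. \tag{5.4}$$

**Proof.** Put $e_i=R^{-i^2/2}z^i$. The inner product of $e_i$ and $e_j$ is
$$\Phi_{ij}=\sum_{l=0}^{h-1}R^{-((l-i)^2+(l-j)^2)/2}\;\widehat g_l(i-j),\qquad \widehat g_l(q)=\frac18\sum_\omega g_{R^l\omega}\,\omega^q.$$
Let $\sigma_l=\frac18\sum_\omega|g_{R^l\omega}-1|$. Then
$$|\widehat g_l(q)|\le\mathbf 1_{8\mid q}+\sigma_l,\qquad \sum_l\sigma_l\le2hR^{-4}. \tag{5.5}$$
Let $\varphi_j$ be the Gram determinant of $e_0,\dots,e_{j-1}$. We shall use several times that $\sum_{s\in\mathbb Z}2^{-s^2/2}<4$.

Let $M(z)$ be the square matrix of size $h+1$ whose row $i$, for $0\le i\le h$, is
$$(\Phi_{i0},\dots,\Phi_{i,h-1},\,e_i(z)).$$
Its determinant is orthogonal to $e_0,\dots,e_{h-1}$, and the coefficient of $e_h$ in it is $\varphi_h$. Hence
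$$\rho_h(z)=R^{h^2/2}\,\det M(z)/\varphi_h. \tag{5.6}$$
Multiply row $i$ by $R^{2i}$, column $j<h$ by $R^{-2j}$, and the last column by $R^{-2}$. This multiplies the determinant by $R^{2h-2}$. The entries of the last column now have modulus at most $R^{-(i-2)^2/2}$, so that column has $\ell^1$ norm less than 4.

In the other columns, the contribution of $l$ to the entry $(i,j)$ has modulus
$$R^{\,4-(s^2+t^2)/2}\,|\widehat g_l(i-j)|,\qquad s=i-l-2,\quad t=l-j-2.$$
If $8$ divides $i-j$, then $|s+t|=|i-j-4|\ge4$, and so $s^2+t^2\ge8$. In that case the exponent of $R$ is not positive, and we may replace $R$ by 2. By (5.5), the moduli of all the entries in these $h$ columns add up to at most
$$\sum_l\bigl(2^4\cdot4^2+4^2R^4\sigma_l\bigr)\le288h.$$
A determinant is bounded by the product of the $\ell^1$ norms of its columns. Using (5.6) and the inequality of arithmetic and geometric means, we obtain
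$$|\rho_h(z)|\le4\cdot288^h\,R^{\,h^2/2-2h+2}/\varphi_h. \tag{5.7}$$

Next, $\|\rho_{h-1}\|_\Lambda^2=R^{(h-1)^2}\varphi_h/\varphi_{h-1}$ and $\|1\|_\Lambda^2=\Phi_{00}$. By (5.5) one has $\sum_i\Phi_{ii}\le8h$. Hadamard's inequality and the inequality of the means then give $\Phi_{00}\varphi_{h-1}\le16^h$. Therefore
$$\|\rho_{h-1}\|_\Lambda/\|1\|_\Lambda\ge4^{-h}R^{(h-1)^2/2}\varphi_h^{1/2}. \tag{5.8}$$

It remains to bound $\varphi_h$ from below. In its Cauchy–Binet expansion keep only the term belonging to the nodes $1,R,\dots,R^{h-1}$. By Vandermonde's formula,
$$\varphi_h\ge\prod_l\frac{g_{R^l}}8\;\prod_{l<l'}(1-R^{\,l-l'})^2.$$
The second condition in (5.3) gives $\prod_lg_{R^l}\ge16^{-h}$. Also $\prod_{j\ge1}(1-2^{-j})>1/4$. Thus $\varphi_h\ge2^{-11h}$. Together with (5.7) and (5.8), this proves (5.4). QED

**5.3.** We now produce the weights (5.2) from the positions of the eigenvalues. Let $\Lambda'$ be a finite set of positive numbers disjoint from $\Lambda$. Put
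$$\Lambda_0=\Lambda\cup\Lambda',\qquad d=|\Lambda_0|,\qquad \chi(z)=\prod_{\lambda\in\Lambda_0}(z-\lambda).$$
Fix numbers $\alpha_\lambda>0$ for $\lambda\in\Lambda$. For small $\varepsilon>0$ give each $\lambda\in\Lambda$ a partner $\lambda(1+\varepsilon\alpha_\lambda)$.

Consider the inner product whose nodes are the points of $\Lambda_0$ and the partners. Let $u_\lambda>0$ be the weight of $\lambda\in\Lambda_0$, and let $u_\lambda'>0$ be the weight of the partner of $\lambda\in\Lambda$. These weights do not depend on $\varepsilon$. The symbols $\pi_j,D_j,Z_j$ now refer to this inner product.

**Proposition 5.3.** *Let $\rho_j$ and $\|\cdot\|_\Lambda$ be defined by the weights*
$$\widetilde w_\lambda=|\lambda\,\alpha_\lambda\,\chi'(\lambda)|^2\,\frac{u_\lambda u'_\lambda}{u_\lambda+u'_\lambda},\qquad\lambda\in\Lambda. \tag{5.9}$$
*Then, as $\varepsilon\to0$,*
$$\pi_{d+j}\to\chi\rho_j\quad(0\le j\le h),\qquad \varepsilon^{-1}\|\pi_{d+j}\|\to\|\rho_j\|_\Lambda\quad(0\le j<h). \tag{5.10}$$

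**Proof.** A set $S$ of $d+j$ nodes contains at least $j$ complete pairs. Each complete pair contributes a factor of order $\varepsilon^2$ to $|\Delta_S|^2$. So the leading terms in (1.2) come from the sets with exactly $j$ complete pairs. Such a set contains $\Lambda'$ and exactly one member of every other pair.

Let $T\subset\Lambda$ index the complete pairs of such a set $S$, and write $\chi_T,\Delta_T$ for the corresponding products over the points of $T$. Then $\chi_S\to\chi\,\chi_T$, and
$$\varepsilon^{-2j}|\Delta_S|^2\to|\Delta_{\Lambda_0}|^2\,|\Delta_T|^2\prod_{\lambda\in T}|\lambda\,\alpha_\lambda\,\chi'(\lambda)|^2.$$
For fixed $T$, the sum of the $w_S$ is
$$\prod_{\lambda\in\Lambda'}u_\lambda\;\prod_{\lambda\in\Lambda}(u_\lambda+u_\lambda')\;\prod_{\lambda\in T}\frac{u_\lambda u_\lambda'}{u_\lambda+u_\lambda'}.$$
Let $\widetilde D_j,\widetilde Z_j$ be the sums (1.2) for the weights (5.9). We have shown that there is a number $B>0$, independent of $j$, such that
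$$\varepsilon^{-2j}D_{d+j}\to B\chi\widetilde D_j,\qquad \varepsilon^{-2j}Z_{d+j}\to B\widetilde Z_j.$$
Now (5.10) follows from (1.3). QED

**5.4. Proof of Theorem 0.2.** Put
$$h=\Bigl\lfloor\frac{k-1}9\Bigr\rfloor,\qquad N=\Bigl\lfloor\frac{n-9}{16h}\Bigr\rfloor,\qquad R=N^{1/16}.$$
Then $h\ge2$ and $h\ge k/18$. If $n/k$ is large enough, one also has $R\ge2$, $N\ge n/(2k)$ and $hN\ge n/32$.

Take $\Lambda'$ with $k-9h$ elements. This number lies between 1 and 9, and $k=d+h$. Choose the $\alpha_\lambda$ so that
$$\tfrac N2\,|\lambda\,\alpha_\lambda\,\chi'(\lambda)|^2=\tfrac18R^{-l^2}\qquad\text{when }|\lambda|=R^l.$$
Let $A_\varepsilon$ be a diagonal matrix in which each point of $\Lambda$, and each partner, occurs $N$ times. Fill the remaining $n-16hN\ge9$ places with the points of $\Lambda'$, using each at least once.

After equal nodes are merged, the $16h$ weights $u_\lambda,u'_\lambda$ with $\lambda\in\Lambda$ are independent gamma variables of shape $N$. The weights (5.9) have the form (5.2), where $g_\lambda$ is the harmonic mean of $u_\lambda/N$ and $u'_\lambda/N$. Let $\mathcal E$ be the event that
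$$\sum_u(u/N-1)^2\le16hN^{-1/2},\qquad \sum_uN/u\le32h, \tag{5.11}$$
where $u$ runs over these $16h$ weights. For a gamma variable of shape $N\ge4$,
$$\mathbb E(u/N-1)^2=\frac1N,\quad \mathbb E(u/N-1)^4\le\frac9{N^2},\quad \mathbb E(N/u)\le\frac43,\quad \operatorname{Var}(N/u)\le\frac4N.$$
Chebyshev's inequality gives $\mathbb P(\mathcal E)\ge1-4/(hN)\ge1-128/n$.

A harmonic mean lies between its two arguments, so $|g_\lambda-1|\le|u_\lambda/N-1|+|u'_\lambda/N-1|$. By the Cauchy–Schwarz inequality, the first condition in (5.11) implies the first in (5.3). The second implies the second, since $2/g_\lambda=N/u_\lambda+N/u_\lambda'$. Thus Theorem 5.2 applies on $\mathcal E$.

Fix a vector $b$ for which $\mathcal E$ holds. The polynomial $\chi\rho_h$ has $k$ roots. Hence one of the $k+1$ points $0,1/k,\dots,1$, say $z_0$, is at distance at least $1/(2k)$ from all of them. Apply Lemma 5.1 with $p=\pi_d$, and let $\varepsilon\to0$. By Proposition 5.3 and Theorem 5.2,
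$$\liminf_{\varepsilon\to0}\kappa_V(H_k)\ge\frac1{2k^2}\cdot\frac{\|\rho_{h-1}\|_\Lambda}{\|1\|_\Lambda\,|\rho_h(z_0)|}\ge\frac{R^{\,h-3/2}}{2k^2C^h}. \tag{5.12}$$
Since $h-3/2\ge h/4$, the right side is at least $C^{-k}(n/k)^{k/1152}$. This exceeds $(n/k)^{k/2000}$ once $n/k$ is larger than an absolute constant.

By Fatou's lemma there is a single $\varepsilon>0$ for which $\kappa_V(H_k)>(n/k)^{k/2000}$ with probability at least $\mathbb P(\mathcal E)-1/n$. The matrix $A=A_\varepsilon$ therefore satisfies (0.2). The last assertion of the theorem follows by taking $k=\lfloor n/C\rfloor$. QED

**Remark 5.4.** The spectrum of this matrix lies on four lines through the origin. By contrast, a spectrum on one line gives $\kappa_V(H_k)=1$, and a spectrum on one circle gives (0.1).

The multiple eigenvalues are not essential. The function $\kappa_V$ is lower semicontinuous, so Fatou's lemma shows that a small enough diagonal perturbation with simple spectrum also satisfies Theorem 0.2.

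Finally, suppose that $b$ is a real Gaussian vector. Take $N=\lfloor(n-9)/(32h)\rfloor$ and use multiplicity $2N$. Up to a common factor the merged weights are again gamma variables of shape $N$, and the proof goes through with other constants.

## References

[A] N. Amsel et al., *Linear systems and eigenvalue problems: open questions from a Simons workshop*, arXiv:2602.05394 (2026), §3.3.

[BKMS] J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava, Gaussian regularization of the pseudospectrum and Davies' conjecture, Comm. Pure Appl. Math. **74** (2021), 2114–2131.

[CT] J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, Comm. Math. Phys. **34** (1973), 251–270.

[DM] J. Duintjer Tebbens and G. Meurant, Any Ritz value behavior is possible for Arnoldi and for GMRES, SIAM J. Matrix Anal. Appl. **33** (2012), 958–978.

[GP] S. R. Garcia and M. Putinar, Complex symmetric operators and applications, Trans. Amer. Math. Soc. **358** (2006), 1285–1315.

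[O] *A diagonalizable obstruction for random two-step Ritz compressions*, 2026, https://yangpliu.github.io/repo/two-step-ritz-obstruction/paper.pdf (as cited in [A]).

[Sh] R. Shah, *The pseudospectrum of random compressions of matrices*, preprint, 2025.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th edition, Amer. Math. Soc. Colloq. Publ. 23, 1975.

[WT] E. Wegert and L. N. Trefethen, From the Buffon needle problem to the Kreiss matrix theorem, Amer. Math. Monthly **101** (1994), 132–139.
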